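\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Span}{span}
\newcommand{\one}{\mathbf 1}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\rev}[2]{\underset{#2}{\overset{#1}{\rightleftharpoons}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{The maximal number of positive equilibria\\ of the shuttled WNT signaling pathway}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shuttle model of WNT signaling is a mass-action system with 19 species and 36 parameters. It has been conjectured since 2015 to have at most three positive equilibria in each compatibility class. We disprove the conjecture and determine the true maximum. We show that (i) every compatibility class contains at most \emph{seven} positive equilibria, of which at most \emph{four} are stable, and both bounds are attained; (ii) for the same mechanism in $m$ compartments, the maximal numbers of equilibria and of stable equilibria are both of order $m^2$; and (iii) $m$ explicit inequalities on the transport and degradation constants of $\beta$-catenin are necessary and sufficient for the equilibrium to be unique for all values of the other parameters. The proofs start from a positive rational parametrization and examine it outside the positive orthant. They require no computer algebra.
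\end{abstract}

\section{Introduction}
\label{sec:intro}

The stable equilibria of a signaling network represent the responses among which a cell can choose. Under mass-action kinetics, counting them means counting the positive solutions of a polynomial system with many unknown coefficients. Upper bounds typically come from complex solutions, and lower bounds from sampling or from tropical degenerations \cite{BF,FHH,OW}. The two often disagree, and the exact maximum is known for few multistationary networks of realistic size \cite{FS}.

Johnston, M\"uller, and Pantea \cite{JMP} gave deficiency conditions under which the positive equilibria have an explicit positive parametrization. They asked whether their rational parametrizations can be used to establish uniqueness or multistationarity. Their largest example is the WNT shuttle model of MacLean, Rosen, Byrne, and Harrington \cite{MRBH}. With the rate constants numbered as in \cite{JMP}, it reads
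\begin{equation}\label{wnt}
\begin{gathered}
X_1\rev{k_1}{k_2}X_2\rev{k_3}{k_4}X_3,\qquad X_5\rev{k_5}{k_6}X_7,\qquad X_{11}+X_{12}\rev{k_7}{k_8}X_{13},\\
X_3+X_6\rev{k_9}{k_{10}}X_{15}\xrightarrow{k_{11}}X_3+X_7,\qquad
X_7+X_9\rev{k_{12}}{k_{13}}X_{17}\xrightarrow{k_{14}}X_6+X_9,\\
X_2+X_4\rev{k_{15}}{k_{16}}X_{14}\xrightarrow{k_{17}}X_2+X_5,\qquad
X_5+X_8\rev{k_{18}}{k_{19}}X_{16}\xrightarrow{k_{20}}X_4+X_8,\\
X_4+X_{10}\rev{k_{21}}{k_{22}}X_{18}\xrightarrow{k_{23}}X_4,\qquad
X_6+X_{11}\rev{k_{24}}{k_{25}}X_{19}\xrightarrow{k_{26}}X_6,\\
\emptyset\rev{k_{30}}{k_{29}}X_{10}\rev{k_{27}}{k_{28}}X_{11}\xrightarrow{k_{31}}\emptyset .
\end{gathered}
\end{equation}

This network has served as a test case for algebraic methods since the study of Gross, Harrington, Rosen, and Sturmfels \cite{GHRS}. They showed that, for generic rate constants and conserved totals, there are nine complex equilibria, and they found parameters with three positive ones. They suspected that more than three is impossible \cite[Remark 4.2]{GHRS}, and this is recorded as a conjecture in \cite[Section 6]{FS}. The parameter scans in \cite{Fer} likewise found one or three. To our knowledge, the gap between three and nine had not been narrowed.

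In this paper, we close the gap. The maximal number of positive equilibria of \eqref{wnt} in a compatibility class is \emph{seven}, and the maximal number of stable ones is \emph{four} (Theorem~\ref{thm:seven}). We treat the mechanism with any number $m$ of compartments, where \eqref{wnt} is the case $m=2$. Both maxima grow quadratically in $m$ (Theorem~\ref{thm:quadratic}), although we do not determine them exactly for $m\ge3$. We also give a sharp criterion for uniqueness (Theorem~\ref{thm:unique}).

For example, the conjecture already fails for simple parameter values. Let
\begin{equation}\label{five}
k_9=k_{15}=6\cdot10^4,\quad k_{12}=20,\quad k_{18}=2,\quad k_{21}=2\cdot10^7,\quad k_{24}=80,\quad k_{25}=k_{26}=10^{-6},
\end{equation}
and let all other rate constants be $1$. Then some compatibility class contains at least five positive equilibria, as four evaluations of one rational function show (Example~\ref{ex:five}).

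Several of our techniques have precedents. Reduction to one equation in one unknown is a standard approach to enzymatic networks \cite{WS,FW}. Prescribing the roots of such an equation underlies the results on unlimited multistability in multisite phosphorylation and two-component systems \cite{TG,KFCS,FRW}. Stability is obtained by separating time scales in \cite{FRW}, and the matrix argument we use for this goes back to Fisher and Fuller \cite{FF}. Bounding positive solutions by exhibiting real solutions elsewhere is classical, and was recently developed for sparse systems in \cite{Bihan}. That compartments can create multistability was shown in \cite{HFWS}. The main new steps here are a Perron--Frobenius argument that forces a nonpositive solution, and a partial fraction construction that attains the resulting bound.

\medskip

Section~\ref{sec:framework} introduces shuttle networks and reduces their equilibrium equations to one rational equation. Section~\ref{sec:results} contains the theorems on stability, on the number of equilibria, and on uniqueness. Section~\ref{sec:applications} gives explicit parameter values for \eqref{wnt}, and Section~\ref{sec:outlook} lists open problems.

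\medskip

We need the following notation and standard facts; see \cite[Chapters 2 and 6]{BP} for (M1) and (M2).
\begin{itemize}
\item Inequalities between vectors or matrices are entrywise, and $\one=(1,\dots,1)^T$. A matrix is \emph{Hurwitz} if all its eigenvalues have negative real part.
\item A \emph{Z-matrix} is a real square matrix with nonpositive off-diagonal entries. An \emph{M-matrix} is a Z-matrix whose negative is Hurwitz.
\item (M1) A Z-matrix is an M-matrix if and only if it has a nonnegative inverse, and if and only if it maps some positive vector to a positive vector. Principal submatrices of M-matrices are M-matrices.
\item (M2) The least real part of the eigenvalues of a Z-matrix is itself an eigenvalue. If it is zero and the matrix is irreducible, then the adjugate matrix is positive.
\item \emph{Rank-one formula:} $\det(Q+vw^T)=(1+w^TQ^{-1}v)\det Q$ for invertible $Q$.
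\end{itemize}

\section{Mathematical framework}
\label{sec:framework}

We define shuttle networks, split off a subnetwork of deficiency zero, and parametrize the equilibria.

\subsection{Shuttle networks}

\begin{dfn}
For $m\ge2$, the \emph{shuttle network} with $m$ compartments consists of the reactions
\begin{gather*}
A_i+D_i\rightleftharpoons U_i\xrightarrow{\mu_i}Y_i+D_i,\qquad
Y_i+E_i\rightleftharpoons V_i\xrightarrow{\nu_i}A_i+E_i,\qquad
A_i+B_i\rightleftharpoons W_i\xrightarrow{1/\tau_i}A_i,\\
D_i\to D_j,\qquad Y_i\to Y_j,\qquad B_i\to B_j,\qquad B_i\to\emptyset
\end{gather*}
for $i,j\in\{1,\dots,m\}$ with $i\ne j$, together with
\[
D_0\rightleftharpoons D_1,\qquad \emptyset\xrightarrow{\sigma_1}B_1,\qquad B_m+T\rightleftharpoons T^* .
\]
All reactions follow mass-action kinetics with independent positive rate constants.
\end{dfn}

Here $D$ stands for Dishevelled, $A$ and $Y$ for the active and inactive destruction complex, $E$ for a phosphatase, $B$ for $\beta$-catenin, and $T$ for a transcription factor.

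\begin{exa}
For $m=2$ we obtain exactly the network \eqref{wnt}, with
\[
(X_1,\dots,X_{19})=(D_0,D_1,D_2,A_1,Y_1,A_2,Y_2,E_1,E_2,B_1,B_2,T,T^*,U_1,U_2,V_1,V_2,W_1,W_2).
\]
\end{exa}

We denote concentrations by lowercase letters and put $d=d_0+\dots+d_m$ and $y=y_1+\dots+y_m$. The totals
\begin{equation}\label{totals}
\begin{gathered}
D_\tot=d+\sum_iu_i,\qquad E_{i,\tot}=e_i+v_i,\qquad T_\tot=t+t^*,\\
A_\tot=y+\sum_i(a_i+u_i+v_i+w_i)
\end{gathered}
\end{equation}
are conserved. A \emph{compatibility class} is given by positive values of these totals.

Let $J$ be the Jacobian at a positive equilibrium, restricted to the stoichiometric subspace $S$. The equilibrium is \emph{nondegenerate} if $J$ is invertible and \emph{stable} if $J$ is Hurwitz.

The reactions $\emptyset\to B_1$, $B_i\to B_j$, and $B_i\to\emptyset$ contribute $\sigma-Mb$ to $\dot b$, where $\sigma=(\sigma_1,0,\dots,0)^T$. The matrix $M$ has negative off-diagonal entries and positive column sums, and is otherwise arbitrary. By (M1), applied to $M^T$, it is an irreducible M-matrix.

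\subsection{A subnetwork of deficiency zero}

We regard each catalytic reaction as a dissociation followed by a conversion of the substrate. Identifying species with unit vectors, we write the vector field as $f_0+f_1+f_2$, where
\begin{equation}\label{split}
f_1=\sum_i(\nu_iv_i-\mu_iu_i)(A_i-Y_i),\qquad
f_2=\sum_i\bigl(\sigma_i-(Mb)_i-w_i/\tau_i\bigr)B_i .
\end{equation}
The field $f_0$ is the mass-action field of the subnetwork formed by the reactions among the $D_i$, the reactions among the $Y_i$, and the $3m+1$ reversible binding reactions. In $f_0$, the dissociation constants of $U_i$, $V_i$, $W_i$ are increased by $\mu_i$, $\nu_i$, $1/\tau_i$, respectively.

This subnetwork is weakly reversible. It has $8m+3$ complexes, $3m+3$ linkage classes, and a stoichiometric subspace $S_0$ of dimension $5m$, so its deficiency is zero. The linear forms
\[
\bar a_i=a_i+u_i+w_i,\qquad \bar b_i=b_i+w_i\quad(i<m),\qquad \bar b_m=b_m+w_m+t^*
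\]
vanish on $S_0$ and are dual to the vectors $A_i-Y_i$ and $B_i$. Hence
\begin{equation}\label{sum}
S=S_0\oplus\Span\{A_i-Y_i\}\oplus\Span\{B_i\},
\end{equation}
with coordinates $\bar a$ and $\bar b$ on the last two summands. In particular, $\dim S=7m$, and \eqref{totals} is a full set of conservation laws. Moreover, a point is an equilibrium if and only if $f_0=f_1=f_2=0$.

Each of $U_i,V_i,W_i,T^*$ occurs in only one binding reaction. Thus $f_0=0$ if and only if every binding reaction is balanced and the vectors $(d_i)$ and $(y_i)$ lie in the kernels of their Laplacian matrices. These conditions read
\begin{equation}\label{fast}
u_i\propto a_id_i,\quad v_i\propto y_ie_i,\quad w_i\propto a_ib_i,\quad t^*\propto tb_m,\quad d_i\propto d,\quad y_i\propto y,
\end{equation}
where $\propto$ denotes equality up to a positive factor determined by the rate constants. This elimination is linear in the monomials. Therefore the kernel of the derivative $\partial f_0$ is described by the linearization of \eqref{fast}.

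\subsection{The equilibrium equation}

The next lemma gives a version of the parametrization in \cite{JMP} in which all totals except $A_\tot$ are held fixed. For positive constants $K_i,\alpha_i,\beta_i,\gamma_i,\kappa_i$, we define the following functions of $y$:
\begin{equation}\label{functions}
p_i=\frac{y}{y+K_i},\qquad z=1-\sum_i\beta_ip_i,\qquad P_i=\frac{\kappa_ip_i}{z},\qquad P=\diag(P_1,\dots,P_m),
\end{equation}
\begin{equation}\label{G}
H=y+\sum_i\alpha_ip_i+\sum_i\frac{\gamma_ip_i}{z},\qquad
G=H+\tau^TP(M+P)^{-1}\sigma .
\end{equation}
Since $z$ is decreasing, $\Omega=\{y>0\mid z(y)>0\}$ is an interval with left endpoint $0$. On $\Omega$, we have $H'>0$ and $P_i'>0$, and $M+P$ is an M-matrix. The function $G$ tends to $0$ at the left end of $\Omega$ and to $+\infty$ at the right end.

\begin{lem}\label{lem:param}
Consider a shuttle network.
\begin{enumerate}
\item The rate constants and the totals other than $A_\tot$ determine positive constants $K_i,\alpha_i,\beta_i,\gamma_i,\kappa_i$ such that the positive equilibria in the compatibility class correspond bijectively to the solutions of
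\begin{equation}\label{eq}
G(y)=A_\tot,\qquad y\in\Omega .
\end{equation}
\item For any given $M$, $\tau$, and $\sigma$, all positive values of these $5m$ constants occur.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{fast} and $e_i+v_i=E_{i,\tot}$, we have $v_i=E_{i,\tot}\,p_i$ for a constant $K_i>0$. The equation $f_1=0$ gives $u_i=D_\tot\beta_ip_i$, where $\beta_i=\nu_iE_{i,\tot}/(\mu_iD_\tot)$. Hence $d=D_\tot z$, which requires $y\in\Omega$. Further,
\[
u_i+v_i=\alpha_ip_i,\qquad a_i=\gamma_ip_i/z,\qquad w_i=\tau_iP_ib_i,
\]
where $\alpha_i=E_{i,\tot}+\beta_iD_\tot$ and the constants $\gamma_i,\kappa_i$ come from \eqref{fast}. Now $f_2=0$ gives $b=(M+P)^{-1}\sigma$, which is positive by (M1) and irreducibility. Finally, $b_m$ and $T_\tot$ determine $t$ and $t^*$. Conversely, for every $y\in\Omega$, these formulas define a positive equilibrium with the prescribed totals, except that its last total is $G(y)$.

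For statement 2, choose $D_\tot<\min_i\alpha_i/\beta_i$. Then put $E_{i,\tot}=\alpha_i-\beta_iD_\tot$ and $\nu_i/\mu_i=\beta_iD_\tot/E_{i,\tot}$. The numbers $1/K_i$, $1/\gamma_i$, and $\kappa_i/\gamma_i$ are proportional to the association constants of $V_i$, $U_i$, and $W_i$, respectively, and can therefore be set independently.
\end{proof}

We record two consequences. First, when constructing examples we may replace the term $y$ in $H$ by $\alpha_0y$ for any $\alpha_0>0$. Indeed, dividing $\alpha_i$, $\gamma_i$, $\sigma$, and $A_\tot$ by $\alpha_0$ restores the form \eqref{eq}. Second, $Pb=\sigma-Mb$ gives
\begin{equation}\label{Gg}
G=H+\tau^T\sigma-g^Tb,\qquad\text{where } g=M^T\tau \text{ and } b=(M+P)^{-1}\sigma .
\end{equation}

\section{Main results}
\label{sec:results}

In Section~\ref{sec:stab}, we relate stability to the sign of $G'$. In Section~\ref{sec:upper}, we bound the number of solutions of \eqref{eq}. Sections~\ref{sec:two} and~\ref{sec:many} show that the bound is exact for $m=2$ and of the right order for all $m$. Section~\ref{sec:unique} treats uniqueness.

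\subsection{Stability}
\label{sec:stab}

\begin{thm}\label{thm:stab}
Fix the rate constants of a shuttle network and a compatibility class.
\begin{enumerate}
\item At each positive equilibrium, $\det(-J)$ has the sign of $G'(y)$. In particular, the equilibrium is nondegenerate if and only if $G'(y)\ne0$, and it can be stable only if $G'(y)>0$.
\item The rate constants can be changed, without changing the totals or the function $G$, so that all equilibria in the class with $G'(y)>0$ are stable.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of statement 1.]
We apply block Gaussian elimination to $J$ with respect to \eqref{sum}, and call the three pivots $J_0,J_1,J_2$.

The first pivot is $J_0=\partial f_0|_{S_0}$. By \eqref{fast}, the equilibrium is complex balanced for $f_0$. At a positive complex-balanced equilibrium of a mass-action system, the Jacobian is Hurwitz on the stoichiometric subspace \cite{BMR}. Hence $J_0$ is Hurwitz.

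For the other pivots, we consider variations $\delta x\in S$ with $\partial f_0\,\delta x=0$. They satisfy the linearization of \eqref{fast}. In particular,
\[
\delta\bar b_i=\omega_i\,\delta b_i+\delta w_i,\qquad\text{where }\omega_i=1\ (i<m),\quad \omega_m=1+\frac{tt^*}{T_\tot b_m}.
\]

The second pivot $J_1$ is the map $\delta\bar a\mapsto\partial f_1\,\delta x$ under the constraint $\delta\bar b=0$. This constraint and the conservation of $D_\tot$ give
\[
\Bigl(\frac1{w_i}+\frac1{\omega_ib_i}\Bigr)\delta w_i=\frac{\delta a_i}{a_i}=\frac{\delta u_i}{u_i}+\frac{\one^T\delta u}{d}.
\]
Therefore $\delta\bar a=(\Lambda+\rho\one^T)\,\delta u$, with a positive diagonal matrix $\Lambda$ and a vector $\rho>0$. The inverse
\[
(\Lambda+\rho\one^T)^{-1}=\Lambda^{-1}-\frac{\Lambda^{-1}\rho\one^T\Lambda^{-1}}{1+\one^T\Lambda^{-1}\rho}
\]
is a Z-matrix. By (M1), $Q=\diag(\mu)(\Lambda+\rho\one^T)^{-1}$ is an M-matrix. Next, each $\delta v_i$ is a positive multiple of $\delta y$, and the conservation of $A_\tot$ gives $\delta y+\one^T\delta v=-\one^T\delta\bar a$. Hence
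\[
-J_1=Q+\tilde\rho\,\one^T\qquad\text{for some }\tilde\rho>0 .
\]
By (M1) and the rank-one formula, all principal minors of $-J_1$ are positive.

The third pivot $J_2$ is the map $\delta\bar b\mapsto\partial f_2\,\delta x$ under the constraint $\partial f_1\,\delta x=0$. Under this constraint, $a_i,u_i,v_i$ vary to first order with $y$ as in the proof of Lemma~\ref{lem:param}. Thus
\[
\delta w=\diag(\tau)(P\,\delta b+P'b\,\delta y),\qquad H'\delta y+\one^T\delta w=0 .
\]
Put $h=H'+\tau^TP'b>0$ and $\pi=P'b/h>0$, so that $\tau^T\pi<1$. Then $\delta y=-\tau^TP\,\delta b/h$. It follows that $\partial f_2\,\delta x=-R\,\delta b$ and $\delta\bar b=C\,\delta b$, where
\[
R=M+P-\pi\tau^TP,\qquad C=\diag(\omega)+\diag(\tau)(P-\pi\tau^TP).
\]
The rank-one formula gives
\[
\det C=\Bigl(1-\sum_i\tau_i\pi_i\frac{\tau_iP_i}{\omega_i+\tau_iP_i}\Bigr)\prod_i(\omega_i+\tau_iP_i)>0,
\]
so $J_2=-RC^{-1}$. Since $b'=-(M+P)^{-1}P'b$, we also have
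\begin{equation}\label{Gprime}
G'=h\bigl(1-\tau^TP(M+P)^{-1}\pi\bigr),\qquad\det R=\frac{G'}{h}\det(M+P).
\end{equation}
The claim follows from $\det(-J)=\det(-J_0)\det(-J_1)\det(-J_2)$.
\end{proof}

\begin{proof}[Proof of statement 2.]
Since $G$ is rational and nonconstant, the class contains finitely many positive equilibria. The small numbers below can therefore be chosen for all of them at once.

Let $G'(y)>0$. By \eqref{Gprime}, the Z-matrix $R$ maps the positive vector $(M+P)^{-1}\pi$ to $(G'/h)\pi>0$, so it is an M-matrix. Multiply $M$ and the association constants of the $W_i$ and of $T^*$ by $\varepsilon$. This replaces $P$ by $\varepsilon P$ and $b$ by $b/\varepsilon$, and leaves $G$, $\pi$, and all other concentrations unchanged. As $\varepsilon\to0$, the matrix $C$ tends to the identity, and $J_2/\varepsilon$ tends to the original $-R$. We fix $\varepsilon$ such that $J_2$ is Hurwitz.

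Next, multiply the $i$th summand of $f_1$ in \eqref{split} by $\varepsilon_i\in(0,1)$, and multiply $f_2$ by $\varepsilon_{m+1}\in(0,1)$. This is again a change of rate constants: we multiply $\mu_i,\nu_i$ by $\varepsilon_i$, multiply $M,\sigma$, and all $1/\tau_i$ by $\varepsilon_{m+1}$, and raise the dissociation constants so that $f_0$ stays the same. It preserves $G$ and the equilibria, and it scales the corresponding rows of $J$.

Recall that if $F_{11}$ and $F_{22}-F_{21}F_{11}^{-1}F_{12}$ are Hurwitz, then so is
\[
\begin{pmatrix}F_{11}&F_{12}\\ \varepsilon F_{21}&\varepsilon F_{22}\end{pmatrix}
\]
for small $\varepsilon>0$. Indeed, to leading order its eigenvalues are those of $F_{11}$ and $\varepsilon$ times those of the Schur complement. Eliminating the coordinates $\bar a_i$ one at a time, we find that the successive pivots of $J$ are $J_0$, then $m$ negative numbers, and then $J_2$. A pivot does not change when earlier rows are scaled. Choosing $\varepsilon_1,\dots,\varepsilon_{m+1}$ successively small enough therefore makes $J$ Hurwitz.
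\end{proof}

\subsection{An upper bound}
\label{sec:upper}

By the multiplicity of an equilibrium we mean its multiplicity as a solution of \eqref{eq}.

\begin{thm}\label{thm:upper}
For a shuttle network with $m$ compartments, the number of positive equilibria in a compatibility class, counted with multiplicity, is odd and strictly less than $(m+1)^2$.
\end{thm}

\begin{proof}
The number is odd because $G-A_\tot$ has opposite signs near the two ends of $\Omega$.

We pass to the variable $s=1/y$ and introduce the polynomials
\[
L_i=1+K_is,\qquad L=\prod_iL_i,\qquad \hat L_i=L/L_i,\qquad Z=Lz=L-\sum_i\beta_i\hat L_i .
\]
Then $p_i=1/L_i$ and $P_i=\kappa_i\hat L_i/Z$. Hence
\[
\Delta=Z^m\det(M+P)=\det\bigl(ZM+\diag(\kappa_i\hat L_i)\bigr),\qquad
\Theta=Z^m\,\tau^TP\adj(M+P)\,\sigma
\]
are polynomials, and $\deg\Delta=m^2$. Clearing denominators, we obtain the polynomial
\begin{equation}\label{N}
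\begin{aligned}
N&=sLZ\Delta\,(G-A_\tot)\\
&=LZ\Delta+sZ\Delta\sum_i\alpha_i\hat L_i+sL\Delta\sum_i\gamma_i\hat L_i+sLZ\Theta-A_\tot\,sLZ\Delta .
\end{aligned}
\end{equation}
Since $G\to0$ as $s\to\infty$, its degree is $1+m+m+m^2=(m+1)^2$.

Let $s_0=-1/\max_iK_i<0$. On $(s_0,\infty)$, all $L_i$ are positive, and $z$ increases strictly from $-\infty$ to $1$. Let $s_1$ be its zero in this interval, and put $s_*=\max(0,s_1)$. Then $\Omega$ corresponds to $(s_*,\infty)$, where $sLZ\Delta>0$. So the equilibria are the zeros of $N$ in $(s_*,\infty)$. If $m$ is odd, the claim now follows by parity.

Let $m$ be even. It suffices to show that $N$ has a zero in $[s_0,s_*]$. Suppose it has none. Since $N>0$ immediately to the right of $s_*$, we then have $N>0$ on $[s_0,s_*]$. We evaluate \eqref{N} at four points, at each of which only one term survives.

\emph{At $s_1$,} we have $N=s_1L\Delta\sum_i\gamma_i\hat L_i$, with $\Delta=\prod_i\kappa_i\hat L_i>0$. Hence $s_1>0$, and so $Z<0$ on $(s_0,0]$.

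\emph{At $0$,} we have $N=LZ\Delta$. Hence $\Delta(0)<0$.

\emph{At $s_0$,} we have $N=s_0Z\Delta\sum_i\alpha_i\hat L_i$. As this is nonzero, the largest $K_i$ is attained for a single index $i_0$. Then $\hat L_{i_0}(s_0)>0$, the other $\hat L_i(s_0)$ vanish, and $Z(s_0)=-\beta_{i_0}\hat L_{i_0}(s_0)<0$. Hence $\Delta(s_0)>0$.

\emph{At the smallest zero $s_2$ of $\Delta$ in $(s_0,0)$,} we have $N=s_2LZ\Theta$. We determine the sign of $\Theta(s_2)$. Since $m$ is even, $\det(M+P(s))>0$ for $s\in[s_0,s_2)$. The matrix $P(s_0)$ has only one nonzero entry, so $\det(M+\lambda P(s_0))$ is affine in $\lambda$ and thus positive for $\lambda\in[0,1]$. This gives a path of Z-matrices from $M$ through $M+P(s_0)$ to $M+P(s_2)$, along which the determinant vanishes only at the end. By (M2), the least real part of the eigenvalues stays positive until the end of the path, where it is zero. By (M2) again, $\adj(M+P(s_2))>0$. All $P_i(s_2)$ are negative, so $\Theta(s_2)<0$.

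Since $s_2<0$, $L(s_2)>0$, and $Z(s_2)<0$, we conclude that $N(s_2)<0$. This is a contradiction.
\end{proof}

\subsection{Two compartments}
\label{sec:two}

We can now determine the maximum for the WNT shuttle model.

\begin{thm}\label{thm:seven}
Consider the network \eqref{wnt} with mass-action kinetics.
\begin{enumerate}
\item For all rate constants, every compatibility class contains at most seven positive equilibria, and at most four of them are stable.
\item For a nonempty open set of rate constants and totals, there are exactly seven positive equilibria, all nondegenerate, and four of them are stable.
\end{enumerate}
\end{thm}

Before the proof, we explain the construction. In a suitable limit, $G$ has five finite poles, all real, and we arrange for their residues to alternate in sign. We prescribe six solutions of \eqref{eq} and read off the parameters from a partial fraction expansion. The seventh solution appears near $y=0$ when we leave the limit.

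\begin{proof}[Proof of statement 1.]
By Theorem~\ref{thm:upper}, the count with multiplicity is odd and less than nine. By Theorem~\ref{thm:stab}, stable equilibria have $G'>0$. Between two solutions of \eqref{eq} with $G'>0$ lies a further solution, so there are at most four of them.
\end{proof}

\begin{proof}[Proof of statement 2.]
Choose any numbers $0<r_1<\dots<r_6\le1$, and let $\Pi(y)=\prod_j(y-r_j)$. Define $K\in(1,40)$ by
\begin{equation}\label{K}
\frac{K-1}{40-K}=\frac{19\cdot38^2}{20}\cdot\frac{\Pi(-1)}{\Pi(-40)} .
\end{equation}
The right-hand side is positive and at most $1372\,(2/41)^6<2\cdot10^{-5}$. Hence $1<K<1.001$. Consider the expansion
\begin{equation}\label{Psi}
\begin{aligned}
\Psi(y)&=\frac{\Pi(y)}{(y+1)(y+K)(y+2)(y+21)(y+40)}\\
&=y+q_0+\frac{q_1}{y+1}-\frac{q_2}{y+K}+\frac{q_3}{y+2}-\frac{q_4}{y+21}+\frac{q_5}{y+40}.
\end{aligned}
\end{equation}
Since $\Pi>0$ on the negative axis, $q_1,\dots,q_5$ are positive. Explicitly,
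\[
q_1=\frac{\Pi(-1)}{20\cdot39\,(K-1)},\qquad
q_3=\frac{\Pi(-2)}{19\cdot38\,(2-K)},\qquad
q_5=\frac{\Pi(-40)}{19\cdot38\cdot39\,(40-K)} .
\]
From \eqref{K} and $\Pi(-2)\le3^6=729$, we obtain
\begin{equation}\label{residues}
q_5=38\,q_1,\qquad 0<q_3<1.02<2(2-K).
\end{equation}

We now choose the parameters, using statement 2 of Lemma~\ref{lem:param}. Let $K_1=K$ and $K_2=21$. Since $K<21K/2<21$, there are $\beta_1,\beta_2>0$ with $\beta_1+\beta_2=1$ and $K\beta_1+21\beta_2=21K/2$. Then
\[
z=\frac{21K}{2}\cdot\frac{y+2}{(y+K)(y+21)},\qquad\Omega=(0,\infty),
\]
and
\begin{align*}
\frac{21K}{2}\cdot\frac{p_1}{z}&=\frac{y(y+21)}{y+2}=y+19-\frac{38}{y+2},\\
\frac{21K}{2}\cdot\frac{p_2}{z}&=\frac{y(y+K)}{y+2}=y+K-2+\frac{2(2-K)}{y+2}.
\end{align*}
By \eqref{residues}, $q_3$ lies strictly between $-38$ and $2(2-K)$. Taking a convex combination of the last two lines, we find $\gamma_1,\gamma_2>0$ with
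\begin{equation}\label{part1}
\frac{\gamma_1p_1+\gamma_2p_2}{z}=y+\frac{q_3}{y+2}+\text{const}.
\end{equation}
With $\alpha_1=q_2/K$ and $\alpha_2=q_4/21$, we have
\begin{equation}\label{part2}
\alpha_1p_1+\alpha_2p_2=-\frac{q_2}{y+K}-\frac{q_4}{y+21}+\text{const}.
\end{equation}
Next, let $\kappa_1=21K/20$, so that
\[
P_1=\frac{y(y+21)}{10(y+2)},\qquad P_1+2=\frac{(y+1)(y+40)}{10(y+2)} .
\]
With $\tau_2=39q_1/10$, the first relation in \eqref{residues} gives
\begin{equation}\label{part3}
\frac{\tau_2}{P_1+2}=\frac{q_1}{y+1}+\frac{q_5}{y+40}.
\end{equation}

Let $G_\infty$ be the sum of the left-hand sides of \eqref{part1}--\eqref{part3}. By \eqref{Psi}, $G_\infty-\Psi$ is constant. The constant equals $G_\infty(r_1)>0$, and we take it as $A_\tot$.

Finally, let $k_{27}=\dots=k_{31}=1$. With the coefficient $\alpha_0$ introduced after Lemma~\ref{lem:param}, we have
\begin{equation}\label{G2}
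G=\alpha_0y+\alpha_1p_1+\alpha_2p_2+\frac{\gamma_1p_1+\gamma_2p_2}{z}
+\frac{\tau_1P_1(P_2+2)+\tau_2P_2}{(P_1+2)(P_2+2)-1}.
\end{equation}
The parameters $\alpha_0$, $\tau_1$, and $\kappa_2$ are still free. As $\alpha_0,\tau_1\to0$ and $\kappa_2\to\infty$, we have $G(y)-A_\tot\to\Psi(y)$ for every $y>0$.

Fix points $0<\eta_0<r_1<\eta_1<\dots<r_6<\eta_6$. For positive parameters close enough to the limit, $G(\eta_j)-A_\tot$ has the sign $(-1)^j$ for $j=0,\dots,6$. For these parameters, we also have $G(0)=0<A_\tot$. Hence \eqref{eq} has a solution in each of the seven intervals
\[
(0,\eta_0),\ (\eta_0,\eta_1),\ \dots,\ (\eta_5,\eta_6).
\]
By Theorem~\ref{thm:upper}, these solutions are simple and there are no others. The first, third, fifth, and seventh have $G'>0$, and Theorem~\ref{thm:stab} makes them stable simultaneously. Nondegenerate equilibria and their stability persist under small changes of the parameters.
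\end{proof}

\subsection{Many compartments}
\label{sec:many}

For the shuttle network with $m$ compartments, let $n_{\rm eq}(m)$ and $n_{\rm st}(m)$ be the maximal numbers of nondegenerate and of stable positive equilibria in one compatibility class.

\begin{thm}\label{thm:quadratic}
For every $m\ge2$,
\[
\left\lfloor\frac{(m+1)^2}{8}\right\rfloor\le n_{\rm eq}(m)<(m+1)^2
\qquad\text{and}\qquad n_{\rm st}(m)=\frac{n_{\rm eq}(m)+1}{2}.
\]
\end{thm}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. A small change of $A_\tot$ preserves the simple solutions of \eqref{eq} and makes all solutions simple. The signs of $G'$ at the solutions then alternate, beginning and ending with $+$. Together with Theorem~\ref{thm:stab}, this gives the formula for $n_{\rm st}(m)$.

For the lower bound, choose $n_1,n_2\ge0$ with $2n_1+n_2=m-2$ such that $n=(n_1+1)(n_2+1)$ is maximal. Then $n=\lfloor(m+1)^2/8\rfloor$. We divide the compartments $2,\dots,m-1$ into $n_1$ pairs $i^+,i^-$ ($i\in I_1$) and $n_2$ single compartments $j\in I_2$.

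Choose the constants $K_l$ equal within each pair and otherwise distinct. Let $\kappa_l=K_l^2$, and let $\beta_l>0$ be arbitrary. The members of a pair then share the same function $P_i$. Put $\theta_l=1/(1+P_l)$ for $l\in I_1\cup I_2$, and put $\theta_0=1$.

\emph{Step 1: the $n$ functions $\theta_i\theta_j$, with $i\in I_1\cup\{0\}$ and $j\in I_2\cup\{0\}$, are linearly independent.} With $s=1/y$, we have
\[
1-\theta_l=\frac{K_l^2}{\ell_l(z,sz)},\qquad\text{where }\ell_l(\xi,\zeta)=K_l^2+K_l\zeta+\xi .
\]
So it suffices to treat the functions $1$, $1/\ell_i$, $1/\ell_j$, and $1/(\ell_i\ell_j)$. Multiplying a linear relation among them by $\prod_l\ell_l$ gives a polynomial $\Phi(\xi,\zeta)$ of degree at most $n_1+n_2$ with $\Phi(z,sz)\equiv0$.

Suppose $\Phi\ne0$, and let $\Phi_r$ be its homogeneous part of top degree $r$. Dividing $\Phi(z,sz)\equiv0$ by $z^r$ shows that $\Phi_r(1,s)$ vanishes at every pole of $z$. There are $n_1+n_2+2>r$ such poles, which is impossible. Hence $\Phi=0$.

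Any two of the lines $\ell_l=0$ meet. No three meet, since a monic quadratic in $K$ has at most two roots. Evaluating $\Phi$ at the point $\ell_i=\ell_j=0$ shows that the coefficient of $1/(\ell_i\ell_j)$ is zero. Evaluating at a generic point of $\ell_l=0$ then shows the same for $1/\ell_l$. So the relation is trivial.

Consequently, there are points $\eta_1<\dots<\eta_n$ in $\Omega$ at which a linear combination
\[
\varphi=\sum_{i,j}c_{ij}\theta_i\theta_j
\]
can take arbitrary values. We choose $\varphi$ with signs $+,-,+,\dots$ at these points, and scale it so that $\sum|c_{ij}|\le1$.

\emph{Step 2: realization of $\varphi$.} For the moment, we allow some rate constants in $M$ to be zero. Let $c^\pm=\max(\pm c,0)$. We use the following transport reactions for $\beta$-catenin, where $i\in I_1$ and $j\in I_2$:
\[
B_1\xrightarrow{1}B_j,\qquad B_1\xrightarrow{1}B_m,\qquad
B_1\xrightarrow{c_{i0}^\pm}B_{i^\pm},\qquad B_j\xrightarrow{c_{ij}^\pm}B_{i^\pm}.
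\]
For $1<l<m$, we add $B_l\to B_m$ with the rate that makes $M_{ll}=1$. All other reactions $B_l\to B_{l'}$ and $B_l\to\emptyset$ have rate zero. The transport graph is acyclic, so $M+P$ is invertible on $\Omega$. The vector $b=(M+P)^{-1}\sigma$ satisfies
\[
b_1=\frac{\sigma_1}{M_{11}+P_1},\qquad b_j=b_1\theta_j,\qquad
b_{i^\pm}=b_1\theta_i\sum_{j\in I_2\cup\{0\}}c_{ij}^\pm\theta_j .
\]
Define $g$ by $g_1=-c_{00}$, $g_j=-c_{0j}$, $g_{i^\pm}=\mp1$, and $g_m=0$. Then $-g^Tb=b_1\varphi$.

The last equation of the system $M^T\tau=g$ reads $0=0$, and the others can be solved backward along the transport graph. Since $M^T\one=0$, we may add a multiple of $\one$ to obtain $\tau>0$. With $A_\tot=\tau^T\sigma$, equation \eqref{Gg} becomes
\[
G-A_\tot=H+b_1\varphi .
\]
For large $\sigma_1$, this has the signs of $\varphi$ at $\eta_1,\dots,\eta_n$. These signs persist when the zero rate constants are replaced by small positive ones and $A_\tot$ is moved slightly to a regular value of $G$. Now $G(0)=0$, so \eqref{eq} has at least $n$ simple solutions.
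\end{proof}

\subsection{Uniqueness}
\label{sec:unique}

For dual phosphorylation, multistationarity can be detected from the catalytic constants \cite{CM}. In a shuttle network, the corresponding role is played by $M$ and $\tau$.

\begin{thm}\label{thm:unique}
Fix $M$ and $\tau$. Then $M^T\tau\ge0$ if and only if, for all values of the remaining rate constants, every compatibility class contains exactly one positive equilibrium.
\end{thm}

\begin{proof}
Let $g=M^T\tau$. Differentiating \eqref{Gg} gives
\[
G'=H'+g^T(M+P)^{-1}P'b .
\]
If $g\ge0$, then $G'>0$ on $\Omega$ by (M1), and \eqref{eq} has exactly one solution.

Suppose $g_i<0$. Let $P^\circ$ be a diagonal matrix with $P^\circ_i=1$. As its other diagonal entries tend to $+\infty$, the $i$th entry of $g^T(M+P^\circ)^{-1}$ tends to $g_i/(M_{ii}+1)$. We fix $P^\circ$ such that this entry is negative.

Put $K_i=1$, let the other $K_j$ and all $\beta_l$ tend to zero, and choose $\kappa$ such that $P(1)=P^\circ$. Then $P_i'(1)\to1/2$, and $P_j'(1)\to0$ for $j\ne i$. So the second term of $G'(1)$ is eventually negative. It is proportional to $\sigma_1$, and hence $G'(1)<0$ for large $\sigma_1$. For $A_\tot=G(1)$, equation \eqref{eq} then has at least three solutions.
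\end{proof}

\section{Applications}
\label{sec:applications}

We return to the network \eqref{wnt} and make the results explicit.

\begin{exa}\label{ex:five}
Take the rate constants \eqref{five} and the totals
\[
D_\tot=1.62,\qquad A_\tot=10,\qquad E_{1,\tot}=E_{2,\tot}=T_\tot=1 .
\]
Then $y=2x_5$, and the parametrization gives
\[
p_1=\frac{x_5}{x_5+1},\quad p_2=\frac{x_5}{x_5+0.1},\quad
x_4=\frac{10^{-4}p_1}{1.62-p_1-p_2},\quad x_6=\frac{10^{-4}p_2}{1.62-p_1-p_2}.
\]
With $P_1=10^7x_4$ and $P_2=40x_6$, we have
\[
G=2(x_5+p_1+p_2)+x_4+x_6+\frac{P_1(P_2+2)+10^6P_2}{(P_1+2)(P_2+2)-1}.
\]
The admissible range $p_1+p_2<1.62$ contains $0<x_5\le2$. To two decimals, we find
\[
\begin{array}{c|cccc}
x_5&0.1&0.5&1.8&2\\ \hline
G&13.17&9.30&10.56&9.36
\end{array}
\]
Since $G$ starts at $0$ and tends to $+\infty$, it takes the value $10$ at least five times.
\end{exa}

\begin{exa}\label{ex:seven}
In the proof of Theorem~\ref{thm:seven}, one may take
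\[
r_j=j/6,\qquad \eta_j=(2j+1)/12,\qquad \alpha_0=\tau_1=10^{-9},\qquad\kappa_2=10^{14}.
\]
Indeed, at each $\eta_j$ we have $|\Pi|\ge(15/8)^2/6^6$, and the denominator of $\Psi$ is less than $12200$. Hence $|\Psi(\eta_j)|>6\cdot10^{-9}$. On the other hand, $\tau_2=39q_5/380<450$ and $P_2(\eta_j)>\kappa_2/300$. By \eqref{G2},
\[
|G(\eta_j)-G_\infty(\eta_j)|\le\alpha_0\eta_j+\tau_1+\frac{\tau_2}{P_2(\eta_j)}<4\cdot10^{-9}.
\]
The proof of Lemma~\ref{lem:param} converts these values into rational rate constants and totals with exactly seven positive equilibria. The construction relies on near cancellation of large terms, which may explain why sampling did not reveal such parameters.
\end{exa}

\begin{exa}
For \eqref{wnt}, we have $\tau=(1/k_{23},1/k_{26})^T$, and the condition $M^T\tau\ge0$ becomes
\[
\frac{k_{28}}{k_{28}+k_{31}}\le\frac{k_{23}}{k_{26}}\le\frac{k_{27}+k_{29}}{k_{27}} .
\]
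By Theorem~\ref{thm:unique}, these inequalities guarantee uniqueness, and no weaker condition on these six rate constants does. In particular, multistationarity requires the destruction complex to degrade $\beta$-catenin with different catalytic constants in the cytoplasm and in the nucleus.
\end{exa}

\section{Outlook}
\label{sec:outlook}

The maximal number of positive equilibria of the WNT shuttle model is seven, strictly between the conjectured value three and the complex count nine. Both bounds came from studying a positive parametrization at poles where it no longer describes concentrations. Three questions remain open.
\begin{enumerate}
\item What is $n_{\rm eq}(m)$ for $m\ge3$? Our bounds differ by a factor of about eight. The lower bound uses on the order of $m^2$ transport reactions, and we do not know the growth rate when the compartments form a chain or a star.
\item Do three or four stable equilibria occur for physiological parameter values? Our constructions establish what the mechanism permits, but they use widely separated rate constants.
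\item Which other networks satisfying the deficiency conditions of \cite{JMP} have a rational curve of equilibria when all totals but one are fixed? For such networks, the signs of the residues may again determine the exact number of equilibria.
\end{enumerate}

\end{document}
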